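\documentclass[10pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,a4}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\GO}{\Omega}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}
\title{Recovery of absorption and scattering from one modulated illumination in quantitative photo-acoustic imaging}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that both real coefficients of the equation $\nabla\cdot\gamma\nabla u=(\mu+ik)u$, $k>0$, are determined by the product $\mu u$ for one nonzero solution, together with the values of $u$ on the illuminated part of the boundary. The coefficient $\gamma$ may jump across unknown interfaces, and $\mu$ need only be bounded, measurable and positive. If $u$ is the Neumann function with one fixed pole in three dimensions, and the coefficients are smooth near the pole, no boundary values are needed. It follows that one modulated illumination determines both absorption and scattering in quantitative photo-acoustic imaging. We also prove a global Lipschitz stability estimate.
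\end{abstract}

\noindent{\footnotesize{\bf AMS subject classifications.} 35R30, 35J25, 35J08, 35B60}

\noindent{\footnotesize{\bf Key words.} quantitative photo-acoustic imaging, single measurement, Neumann function, discontinuous coefficients, Carleman estimate, Lipschitz stability}

\section{Introduction and motivation}

Our aim is to recover both coefficients of the operator $\nabla\cdot\gamma\nabla-\mu-ik$ from one interior measurement. Here $\gamma$ and $\mu$ are positive functions on a bounded domain $\GO\subset\RR^d$, $d\ge2$, and $k>0$ is a known constant. The measurement is the complex function $A=\mu u$, where
\begin{equation}\label{bvp}
\left\{
\begin{aligned}
-\nabla\cdot\gamma\nabla u+(\mu+ik)u&=0&&\text{in }\GO,\\
\gamma\nabla u\cdot n+\kappa u&=g&&\text{on }\p\GO,
\end{aligned}
\right.
\end{equation}
$n$ is the outer unit normal, $\kappa\ge0$ is a known constant and $g$ is a given source. We also consider the case in which $u$ is the Neumann function $N(\cdot,y)$ with one fixed pole $y$.

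The question comes from quantitative photo-acoustic imaging, and in particular from the paper of Ammari, Kang and Kim \cite{AKK}. In that setting $u$ is the light fluence, $A$ is the absorbed energy density, and $k$ is the modulation frequency divided by the speed of light. The absorption and scattering coefficients $\mu_a,\mu_s$ enter through $\mu=\mu_a$ and $\gamma=1/(3(\mu_a+\mu_s))$. Extending \cite{ABJK}, the authors of \cite{AKK} use estimates of the Neumann function to derive an asymptotic formula for the fluence. It gives the absorption of an anomaly approximately, provided that the anomaly is small and weak and that the scattering coefficient is known. In tissue, absorbers need not be small and the scattering is not known.

The known methods for recovering both coefficients use more measurements. For $k=0$, Bal and Uhlmann \cite{BU} and Bal and Ren \cite{BR} proved uniqueness and stability from two well-chosen illuminations. H\"older stability was obtained in \cite{ADFV} for two illuminations with a unimodal quotient, and in \cite{BCT} for two point sources; see \cite{ACZ,SYY} for recent developments. These methods rest on the equation satisfied by the quotient of two solutions, as does the treatment of complex coefficients in \cite{BU2}. Discontinuous coefficients are treated in \cite{NS} when they are piecewise constant. In optical tomography, modulation is known to separate absorption from scattering when the whole boundary map is measured \cite{AL}.

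We show that for $k>0$ the one measurement considered in \cite{AKK} already determines both coefficients, with no smallness assumption.
\begin{enumerate}
\item[i)] If $\gamma$ is piecewise Lipschitz, then $A$ and the values of $u$ on the illuminated part of $\p\GO$ determine $\gamma$ and $\mu$ among all bounded measurable coefficients. Every nonzero piecewise Lipschitz illumination is allowed, and $u$ may have zeros and critical points (Theorem \ref{thm:main}).
\item[ii)] In three dimensions the function $\mu N(\cdot,y)$ alone determines $\gamma$ and $\mu$, if in addition the coefficients are smooth near $y$ (Theorem \ref{thm:point}).
\item[iii)] For Lipschitz $\gamma$ and nonvanishing data, the recovery is globally Lipschitz stable (Theorem \ref{thm:stab}).
\end{enumerate}
The problem is formally determined, since two real functions are found from one complex function. Uniqueness fails for $k=0$ (Remark \ref{rem:k0}). The real and imaginary parts of $u$ do not solve a common scalar equation, so the quotient method does not apply.

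The proof uses the fact that $A$ and $u$ have the same phase. The current $J=\gamma\im(\bar u\nabla u)$ is parallel to the gradient of this phase and satisfies $\nabla\cdot J=k|u|^2$. For two media with the same data, this gives a transport equation coupled to an elliptic equation. We show that the set where the media differ cannot be left by the flow of $J$. Because $J$ has positive divergence and leaves the domain only at the source, such a set has measure zero.

Section 2 contains the two uniqueness theorems and their proofs. Section 3 applies them to the imaging problem, proves stability, and discusses optimality.

\section{Uniqueness from one solution}

In this section $\GO\subset\RR^d$, $d\ge2$, is a bounded Lipschitz domain, and $k>0$ and $\kappa\ge0$ are fixed. A \emph{medium} is a pair $(\gamma,\mu)$ of real functions in $L^\infty(\GO)$ with $\operatorname{ess\,inf}\gamma>0$ and $\mu>0$ a.e. We write $\norm{\cdot}_q$ for the $L^q$ norm. Objects belonging to a second medium carry a tilde.

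We call $\gamma$ \emph{piecewise Lipschitz} if there are closed sets $\Sigma_0\subset\Sigma\subset\overline\GO$, with $\p\GO\subset\Sigma$ and $\mathcal H^{d-2}(\Sigma_0)<\infty$, such that the following hold.
\begin{enumerate}
\item[i)] $\gamma$ is locally Lipschitz in $\GO\setminus\Sigma$.
\item[ii)] Each point of $\Sigma\setminus\Sigma_0$ has a neighborhood which $\Sigma$ divides, as a $C^2$ hypersurface, into two connected open sets, called \emph{sides}. On each side contained in $\GO$, the function $\gamma$ is Lipschitz.
\end{enumerate}
Thus $\Sigma_0$ accounts for edges, corners and junctions. An \emph{illumination} is a nonzero $g\in L^\infty(\p\GO;\mathbb C)$ which is locally Lipschitz on $\p\GO\setminus\Sigma_0$. Its illuminated set is $\Gamma=\{x\in\p\GO\setminus\Sigma_0:g(x)\ne0\}$.

The following are the main results of the paper.

\begin{thm}\label{thm:main}
Let $(\gamma,\mu)$ be a medium with $\gamma$ piecewise Lipschitz, and let $(\tilde\gamma,\tilde\mu)$ be an arbitrary medium. Let $u$ and $\tilde u$ solve \eqref{bvp} with the same illumination $g$. If
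\[
\mu u=\tilde\mu\tilde u\quad\text{a.e. in }\GO,\qquad u=\tilde u\quad\text{a.e. on }\Gamma,
\]
then $\gamma=\tilde\gamma$ and $\mu=\tilde\mu$ a.e. in $\GO$.
\end{thm}

\begin{thm}\label{thm:point}
Let $d=3$ and $y\in\GO$. Let $(\gamma,\mu)$ be a medium with $\gamma$ piecewise Lipschitz, and let $(\tilde\gamma,\tilde\mu)$ be another medium. Assume that the four coefficients are $C^\infty$ and positive in a neighborhood of $y$. If the Neumann functions satisfy
\[
\mu N(\cdot,y)=\tilde\mu\tilde N(\cdot,y)\quad\text{a.e. in }\GO,
\]
then $\gamma=\tilde\gamma$ and $\mu=\tilde\mu$ a.e. in $\GO$.
\end{thm}

We first derive the equations for the difference of two media. We then prove two weighted estimates and combine them into a local continuation lemma. A conservation argument makes this lemma global. Finally, the singularity of $N$ is used to start the continuation at the pole.

Several of the tools are borrowed. Transport equations were used to identify a diffusion coefficient in \cite{Ri,Al}, and the equation for $J$ is an analogue of the transport of intensity equation in optics \cite{Te}. Carleman estimates with a divergence on the right-hand side appear in \cite{IP}. The passage from a condition on normals to invariance is modeled on Bony \cite{Bo}, with a maximal function inequality used as in \cite{CC}. Estimate \eqref{carlpoint} is of the type found in \cite{Re}.

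\subsection{The solution and its current}

A solution of \eqref{bvp} is a function $u\in H^1(\GO;\mathbb C)$ such that
\begin{equation}\label{weak}
\int_\GO\big(\gamma\nabla u\cdot\nabla\bar\varphi+(\mu+ik)u\bar\varphi\big)\,dx+\kappa\int_{\p\GO}u\bar\varphi\,d\sigma=\int_{\p\GO}g\bar\varphi\,d\sigma
\end{equation}
for all $\varphi\in C^\infty(\overline\GO;\mathbb C)$. It exists and is unique by the Lax--Milgram lemma. The Neumann function $N(\cdot,y)\in W^{1,1}(\GO)$ is defined by replacing the right-hand side with $\bar\varphi(y)$, and is required to be in $H^1$ away from $y$. In the setting of Theorem \ref{thm:point} it is obtained by subtracting the local parametrix of Lemma \ref{lem:sing}.

Until subsection \ref{sec:sing}, $u$ denotes either kind of solution. If $u=N(\cdot,y)$, we put $g=0$ and $\Gamma=\emptyset$, and all statements are understood away from $y$. We fix the exponent $p=3d$.

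\begin{lem}\label{lem:reg}
Let $\gamma$ be piecewise Lipschitz. Then $u$ is bounded. It belongs to $W^{2,p}$ locally in $\GO\setminus\Sigma$, and up to $\Sigma\setminus\Sigma_0$ on each side. Moreover $u\ne0$ a.e.
\end{lem}
\begin{proof}
Boundedness follows from the De Giorgi--Moser estimates for $\re u$ and $\im u$. The second assertion is the standard $W^{2,p}$ regularity for the interior, Robin and transmission problems \cite{ADN}.

Suppose that $u$ vanishes on a set of positive measure. Then it has a zero of infinite order in $\GO\setminus\Sigma$, by the argument of \cite{FG}, which uses only the Caccioppoli and Sobolev inequalities. In $\GO\setminus\Sigma$ we have locally $|\Delta u|\le C(|u|+|\nabla u|)$. Strong unique continuation \cite[Theorem 17.2.6]{Ho3} shows that $u$ vanishes on a component of this set. If $u$ vanishes on one side of an interface, its Cauchy data vanish on the other side, and so it vanishes there too. Since $\GO\setminus\Sigma_0$ is connected, $u\equiv0$, which is false.
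\end{proof}

For any medium define
\[
J=\gamma\im(\bar u\nabla u).
\]
Test \eqref{weak} with $\varphi u$, where $\varphi$ is real and Lipschitz, and take imaginary parts. This gives
\begin{equation}\label{current}
\int_\GO\big(J\cdot\nabla\varphi+k|u|^2\varphi\big)\,dx=\int_{\p\GO}\varphi\im(g\bar u)\,d\sigma.
\end{equation}
If $\gamma$ is piecewise Lipschitz, then $J\in L^2(\GO)$, and $J$ is in $W^{1,p}$, hence continuous, up to $\Sigma\setminus\Sigma_0$ on each side. By \eqref{current}, $\nabla\cdot J=k|u|^2$, the normal component of $J$ is continuous across interfaces, and $J\cdot n=\im(g\bar u)$ on $\p\GO\setminus\Sigma_0$.

For two media with the same source, put $A=\mu u$, $\tilde A=\tilde\mu\tilde u$ and
\[
v=\tilde u-u,\qquad c=\tilde\gamma-\gamma,\qquad a=\frac{\tilde\gamma|\tilde u|^2}{\gamma|u|^2}-1,\qquad \varrho=|\tilde u|^2-|u|^2=\re\big(v\,\overline{(u+\tilde u)}\big).
\]
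The definition of $a$ gives
\begin{equation}\label{ca}
c|u|^2=a\gamma|u|^2-\tilde\gamma\varrho.
\end{equation}
Subtracting the identities \eqref{weak}, and then the identities \eqref{current}, we obtain
\begin{align}
\int_\GO\big((\tilde\gamma\nabla v+c\nabla u)\cdot\nabla\bar\varphi+ikv\bar\varphi\big)\,dx+\kappa\int_{\p\GO}v\bar\varphi\,d\sigma&=\int_\GO(A-\tilde A)\bar\varphi\,dx,\label{diff1}\\
\int_\GO\big((\tilde J-J)\cdot\nabla\varphi+k\varrho\varphi\big)\,dx&=\int_{\Gamma}\varphi\im(g\bar v)\,d\sigma.\label{diff2}
\end{align}
Suppose now that $A=\tilde A$. On an open set where $u$ is Lipschitz and bounded away from zero, $\beta=\tilde u/u$ belongs to $H^1$. It equals $\mu/\tilde\mu$, so it is real. Hence $\im(\bar{\tilde u}\nabla\tilde u)=\beta^2\im(\bar u\nabla u)$ on this set, that is,
\begin{equation}\label{parallel}
\tilde J-J=aJ.
\end{equation}

\subsection{Weighted estimates}

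In this subsection and the next, $B$ is a ball and $J$ is any real vector field in $W^{1,2}(B)\cap C(\overline B)$.

\begin{lem}\label{lem:tr}
Let $2\le q\le\infty$, and let $a,f\in L^q(B)$ be real functions with $\nabla\cdot(aJ)=f$. Let $W\ge0$ be a Lipschitz function such that $Wa$ has compact support in $B$. Suppose that, for some $\Lambda>M$,
\[
|\nabla\cdot J|\le M,\qquad J\cdot\nabla W\ge\Lambda W\qquad\text{a.e. on }\{a\ne0\}.
\]
Then $(\Lambda-M)\norm{Wa}_q\le\norm{Wf}_q$.
\end{lem}
\begin{proof}
Since $J\in W^{1,2}$ and $a\in L^2$, the commutator lemma of DiPerna and Lions \cite[Lemma II.1]{DL} gives
\[
\nabla\cdot(H(a)J)=H'(a)(f-a\nabla\cdot J)+H(a)\nabla\cdot J
\]
for every $H\in C^1(\RR)$ with bounded derivative. For $q<\infty$, we let $H(t)$ increase to $|t|^q$ and obtain
\[
\nabla\cdot(|a|^qJ)=q|a|^{q-2}af-(q-1)|a|^q\nabla\cdot J.
\]
Testing with $W^q$ and using H\"older's inequality, we get
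\[
q\Lambda\norm{Wa}_q^q\le\int_B|a|^qJ\cdot\nabla W^q\,dx\le q\norm{Wa}_q^{q-1}\norm{Wf}_q+qM\norm{Wa}_q^q.
\]
This proves the lemma for $q<\infty$. The remaining case follows by letting $q\to\infty$.
\end{proof}

Let $\psi\in C^\infty(\overline B)$ have no critical point, and put $\phi=e^{\lambda\psi}$, with $\lambda$ large and fixed. Write
\[
\norm w_*=\tau\norm w_2+\norm{\nabla w}_2,\qquad P_\tau=e^{\tau\phi}\Delta e^{-\tau\phi}.
\]
The classical Carleman estimate \cite[Chapter 8]{Ho} states that
\begin{equation}\label{classical}
\tau^{1/2}\norm w_*\le C\norm{P_\tau w}_2
\end{equation}
for all large $\tau$ and all $w\in H^2$ with compact support in $B$.

\begin{lem}\label{lem:carl}
Let $z\in H^1$ and $f,F\in L^2$ be supported in a fixed compact subset of $B$, and let $\Delta z=f+\nabla\cdot F$. Then, for large $\tau$,
\[
\norm{e^{\tau\phi}z}_*\le C\big(\tau^{-1/2}\norm{e^{\tau\phi}f}_2+\tau^{1/2}\norm{e^{\tau\phi}F}_2\big).
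\]
\end{lem}
\begin{proof}
Put $w=e^{\tau\phi}z$ and $G=e^{\tau\phi}F$, so that $P_\tau w=e^{\tau\phi}f+\nabla\cdot G-\tau\nabla\phi\cdot G$. Let $w_1\in H^1(\RR^d)$ solve $(\Delta-\tau^2)w_1=\nabla\cdot G$. Then $\norm{w_1}_*\le C\norm G_2$. Choose $\zeta\in C_c^\infty(B)$ equal to one near the given compact set. Then $\norm{P_\tau(\zeta w_1)-\nabla\cdot G}_2\le C\tau\norm{w_1}_*$, and hence
\[
\norm{P_\tau(w-\zeta w_1)}_2\le\norm{e^{\tau\phi}f}_2+C\tau\norm G_2.
\]
In particular $w-\zeta w_1\in H^2$. The lemma follows by applying \eqref{classical} to this function.
\end{proof}

\subsection{Local continuation}

Let $x_0$ be the center of $B$. We say that a pair of functions $(a,v)$ \emph{vanishes downstream of} $x_0$ if there is $\psi\in C^2$ such that
\[
\psi(x_0)=0,\qquad J(x_0)\cdot\nabla\psi(x_0)>0,\qquad a=v=0\ \text{ a.e. in }\{\psi>0\}\text{ near }x_0.
\]
We may then replace $\psi$ by $\nabla\psi(x_0)\cdot(x-x_0)-K|x-x_0|^2$, with $K$ large, and shrink $B$. In this way we arrange that $\psi$ is smooth and
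\begin{equation}\label{normal}
J\cdot\nabla\psi\ge c_0>0\ \text{ in }\overline B,\qquad \psi\le-|x-x_0|^2\ \text{ on the supports of $a$ and $v$}.
\end{equation}

\begin{lem}\label{lem:ucp}
Let $\gamma$ be positive and Lipschitz on $\overline B$. Let $2d<s\le\infty$ and $1/q=1/2-1/s$. Suppose that $v\in H^1(B;\mathbb C)$ and $a\in L^q(B;\RR)$ satisfy
\[
\nabla\cdot\gamma\nabla v=f+\nabla\cdot F,\qquad\nabla\cdot(aJ)=f_1,
\]
where, for some constant $M$ and some $h\in L^s(B)$,
\[
|f|+|f_1|\le M|v|,\qquad|F|\le h\,(|a|+|v|),\qquad|a\,\nabla\cdot J|\le M|a|.
\]
If $(a,v)$ vanishes downstream of $x_0$, then $a=v=0$ near $x_0$.
\end{lem}
\begin{proof}
Assume \eqref{normal}. Let $\chi$ be a smooth nondecreasing function of $\psi$, equal to $0$ for $\psi\le-2\epsilon$ and to $1$ for $\psi\ge-\epsilon$. For small $\epsilon$, the functions $\chi v$ and $\chi a$ have compact support in $B$. Put
\[
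W=e^{\tau\phi}\chi,\qquad w=Wv,\qquad\phi_1=e^{-\lambda\epsilon}.
\]
Constants below do not depend on $\tau$.

We have $J\cdot\nabla W\ge c_1\tau W$ with $c_1>0$. Lemma \ref{lem:tr} and the Gagliardo--Nirenberg inequality give, for large $\tau$,
\begin{equation}\label{aq}
\norm{Wa}_q\le C\norm w_q\le C\norm w_2^{1-d/s}\norm{\nabla w}_2^{d/s}\le C\tau^{d/s-1}\norm w_*.
\end{equation}
By H\"older's inequality, $\norm{WF}_2\le C\tau^{d/s-1}\norm w_*$ as well.

Dividing the elliptic equation by $\gamma$, we obtain
\[
\Delta(\chi v)=\chi f_2+\nabla\cdot(\chi F/\gamma)+f_3,\qquad|f_2|\le C(|v|+|\nabla v|+|F|).
\]
Here $f_3\in L^2$ collects the terms containing derivatives of $\chi$, so it is supported where $\phi\le\phi_1$. For the same reason $\norm{W\nabla v}_2\le C\norm w_*+Ce^{\tau\phi_1}$. Lemma \ref{lem:carl} now yields
\[
\norm w_*\le C\big(\tau^{-1/2}+\tau^{d/s-1/2}\big)\norm w_*+Ce^{\tau\phi_1}.
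\]
Since $s>2d$, the first term on the right can be absorbed for large $\tau$. Together with \eqref{aq}, this gives $\norm{Wv}_2+\norm{Wa}_q\le Ce^{\tau\phi_1}$. Letting $\tau\to\infty$, we see that $a$ and $v$ vanish where $\psi>-\epsilon$.
\end{proof}

\subsection{Invariant sets}

We return to the current $J$ of a medium with piecewise Lipschitz $\gamma$. A relatively closed subset $Z$ of $\GO\setminus\Sigma$ will be called \emph{invariant} if it has the following two properties.
\begin{enumerate}
\item[(I1)] If $\psi\in C^2$ and $\psi|_Z$ has a local maximum at $x_0\in Z$, then $J(x_0)\cdot\nabla\psi(x_0)\le0$.
\item[(I2)] Let $x_0\in\Sigma\setminus\Sigma_0$, and let $P\subset\GO$ be a side at $x_0$, with outer normal $n$. If $x_0\in\overline{Z\cap P}$ and $J(x_0)\cdot n>0$, then the opposite side $P'$ lies in $\GO$ and $x_0\in\overline{Z\cap P'}$.
\end{enumerate}
If $u=N(\cdot,y)$, we also require that $y\notin\overline Z$.

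\begin{lem}\label{lem:null}
Every invariant set has measure zero.
\end{lem}
\begin{proof}
Let $B$ be a small neighborhood of a point of $\Sigma\setminus\Sigma_0$, let $P\subset B\cap\GO$ be a side, and put $Y=\overline{Z\cap P}$. We claim that
\begin{equation}\label{oneside}
\int_{Z\cap P}\big(J\cdot\nabla\varphi+k|u|^2\varphi\big)\,dx\le\int_{\Sigma\cap Y}\varphi\,J\cdot n\,d\sigma
\end{equation}
for every Lipschitz $\varphi\ge0$ with compact support in $B$.

We may assume that $Y\neq\emptyset$. We flatten $\Sigma$ by a $C^2$ diffeomorphism, transforming $J$ as a flux density and $|u|^2$ as a density. This preserves \eqref{oneside}, (I1), the equation $\nabla\cdot J=k|u|^2$ and the $W^{1,p}$ regularity of $J$. So assume that $P=B\cap\{x_d>0\}$, and extend $J|_P$ to an element of $W^{1,p}(\RR^d)$.

Put $\delta=\dist(\cdot,Y)$ and $\eta=(1-\delta/\epsilon)_+$. The divergence theorem gives
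\begin{equation}\label{gauss}
\int_P\eta\big(J\cdot\nabla\varphi+k|u|^2\varphi\big)\,dx=\int_\Sigma\eta\varphi\,J\cdot n\,d\sigma+\frac1\epsilon\int_{P\cap\{0<\delta<\epsilon\}}\varphi\,J\cdot\nabla\delta\,dx.
\end{equation}
For a.e.\ $x=(x',x_d)$ in the last integral, $\nabla\delta(x)=(x-z)/|x-z|$, where $z$ is the nearest point of $Y$. For small $\epsilon$ and $\varphi(x)\neq0$ we have $z\in B$. There are three cases.

If $z_d>0$, then (I1), applied to $-|\cdot-x|^2$, gives
\begin{equation}\label{sign}
J(z)\cdot(x-z)\le0.
\end{equation}

If $z=(x',0)$, then \eqref{sign} also holds. Indeed, otherwise $J_d(z)>0$. For $t>0$, let $\xi^t$ maximize
\[
\psi_t(\xi)=-|\xi-x|^2-|\xi-z|^2+t\log\xi_d
\]
over the points of $Z\cap P$ in a small closed ball about $z$. The function $\psi_0$ has a strict maximum on $Y$ at $z$, and $z$ is a limit of points of $Z\cap P$. Hence $\xi^t\to z$ as $t\to0$. For small $t$ we then have $J(\xi^t)\cdot\nabla\psi_t(\xi^t)>0$, contrary to (I1).

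In the remaining case $z_d=0$ and $z\ne(x',0)$. Then $0<x_d<\epsilon$ and $0<\dist((x',0),Y\cap\Sigma)<\epsilon$. The set of such $x$ has measure $o(\epsilon)$. Since $J$ is bounded, its contribution to \eqref{gauss} tends to zero.

In the first two cases, \eqref{sign} and Morrey's inequality in the ball $B_{2\delta(x)}(x)$ give
\[
J(x)\cdot\nabla\delta(x)\le|J(x)-J(z)|\le\delta(x)H(x),\qquad H=C\big(\mathcal M|\nabla J|^{2d}\big)^{1/(2d)}.
\]
Here $\mathcal M$ is the Hardy--Littlewood maximal operator, so $H\in L^p$. These points contribute at most $\int_{\{0<\delta<\epsilon\}}\varphi H\,dx$, which tends to zero. Letting $\epsilon\to0$ in \eqref{gauss} proves \eqref{oneside}.

At an interface we add \eqref{oneside} for the two sides. The sum of the right-hand sides is nonpositive, by (I2) and the continuity of the normal component of $J$. On $\p\GO$, the right-hand side of \eqref{oneside} is nonpositive by (I2). Near a point of $\GO\setminus\Sigma$, the same proof applies with no boundary term and only the first case. A partition of unity now shows that
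\[
\int_Z\big(J\cdot\nabla\varphi+k|u|^2\varphi\big)\,dx\le0
\]
for every Lipschitz $\varphi\ge0$ vanishing near $\Sigma_0$.

Since $\mathcal H^{d-2}(\Sigma_0)<\infty$, the set $\Sigma_0$ has zero capacity \cite[Section 4.7]{EG}. So there are such functions $\varphi_j$ with $0\le\varphi_j\le1$, $\varphi_j\to1$ a.e., and $\norm{\nabla\varphi_j}_2\to0$. As $J\in L^2(Z)$, we obtain $k\int_Z|u|^2\,dx\le0$. By Lemma \ref{lem:reg}, $Z$ has measure zero.
\end{proof}

\begin{lem}\label{lem:inv}
Let $\gamma$ be piecewise Lipschitz and let $(\tilde\gamma,\tilde\mu)$ be any medium. Suppose that $A=\tilde A$ in $\GO$ and $v=0$ on $\Gamma$. Then the essential support $Z$ of $(v,c)$ in $\GO\setminus\Sigma$ satisfies {\rm(I1)} and {\rm(I2)}.
\end{lem}
\begin{proof}
Suppose that one of these properties fails at $x_0$, and let $B$ be a small ball about $x_0$. If (I1) fails, put $P=B$. If (I2) fails, let $P$ be the side in question, and let $\psi$ be a defining function of $\Sigma$ that is negative on $P$. In the latter case there are two possibilities.
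\begin{itemize}
\item $P'\subset\GO$, and $v=c=0$ in $P'$ near $x_0$.
\item $P'$ lies outside $\GO$. Then $\im(g\bar u)=J\cdot n>0$ at $x_0$, so $\p\GO\cap B\subset\Gamma$ and $v$ has zero trace there.
\end{itemize}

Set $v=c=a=\varrho=0$ in $B\setminus P$. Extend $\gamma|_P$ to a positive Lipschitz function on $\overline B$, and $u|_P$ to a function in $W^{2,p}(B)$. Define $J$ by these extensions. Since $J(x_0)\ne0$, we may assume that $|u|$ is bounded below in $B$. In every case $v\in H^1(B)$ and $(a,v)$ vanishes downstream of $x_0$. By \eqref{diff1}, \eqref{diff2} and \eqref{parallel},
\begin{equation}\label{system}
\nabla\cdot\big((\gamma+c)\nabla v\big)=ikv-\nabla\cdot(c\nabla u),\qquad\nabla\cdot(aJ)=k\varrho\qquad\text{in }B.
\end{equation}
Also $\nabla\cdot J=k|u|^2$ a.e. on $\{a\ne0\}$.

The coefficient $\gamma+c$ is bounded and uniformly positive, and $c\nabla u$ is bounded. By De Giorgi's theorem $v$ is continuous, and so $v(x_0)=0$. After shrinking $B$, the functions $v$ and $a$ are bounded, and \eqref{ca} gives
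\begin{equation}\label{cbound}
|\varrho|\le C|v|,\qquad|c|\le C(|a|+|v|).
\end{equation}

We next improve the integrability of $\nabla v$. Assume \eqref{normal}, and apply Lemma \ref{lem:tr} with $q=\infty$, $W=(\psi+\epsilon)_+$ and $\Lambda=c_0/\epsilon$. On the supports of $a$ and $\varrho$ we have $W\le\epsilon$, so $\norm{Wa}_\infty\le C\epsilon^2$ for small $\epsilon$. Thus $|a|\le C\epsilon$ a.e. where $\psi>-\epsilon/2$. By \eqref{cbound}, $\gamma+c$ is as close as we wish to the constant $\gamma(x_0)$, in $L^\infty$ of a small ball about $x_0$. For coefficients sufficiently close to a constant, the Calder\'on--Zygmund estimate holds with the exponent $p$; see \cite{Me}. Hence $\nabla v\in L^p$ near $x_0$.

Now write the first equation of \eqref{system} as
\[
\nabla\cdot\gamma\nabla v=ikv+\nabla\cdot F,\qquad F=-c(\nabla u+\nabla v).
\]
By \eqref{cbound}, Lemma \ref{lem:ucp} applies with $s=p$ and $h=C(|\nabla u|+|\nabla v|)$. So $a$, $v$ and $c$ vanish near $x_0$. This contradicts $x_0\in\overline{Z\cap P}$.
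\end{proof}

\subsection{The singularity of the Neumann function}\label{sec:sing}

We now assume the hypotheses of Theorem \ref{thm:point}. We take $y=0$ and write $r=|x|$, $u=N(\cdot,0)$ and $\Theta=\im(\nabla u/u)$. The leading singularity of $u$, which is the one described in \cite{AKK}, is real and does not affect the phase. We need the next term.

\begin{lem}\label{lem:sing}
Near $0$ we have $u\ne0$ and
\[
\Theta=-\lambda_0\frac xr+O(r),\qquad|\nabla\Theta|+\frac{|\nabla u|}{|u|}\le\frac Cr,\qquad\text{where }\ \lambda_0=4\pi k\gamma(0)\int_\GO|u|^2\,dx>0.
\]
\end{lem}
\begin{proof}
The function $U=4\pi\sqrt{\gamma(0)\gamma}\,u$ satisfies $(-\Delta+Q)U=4\pi\delta_0$ near $0$, where $Q=\Delta\sqrt\gamma/\sqrt\gamma+(\mu+ik)/\gamma$ is smooth. Following Hadamard, put $Q_1(x)=\frac12\int_0^1Q(tx)\,dt$, so that $2(Q_1+x\cdot\nabla Q_1)=Q$. Then
\[
(-\Delta+Q)(r^{-1}+rQ_1)=4\pi\delta_0+r(QQ_1-\Delta Q_1).
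\]
The last term is Lipschitz. By Schauder's estimates, $rU=1+rS+r^2Q_1$ with $S\in C^2$. Differentiating $\log(rU)$ gives the stated bounds, with $\lambda_0=-\im S(0)$. Finally $J=\gamma|u|^2\Theta$, and \eqref{current} gives
\[
k\int_{\GO\setminus B_r}|u|^2\,dx=-\int_{\p B_r}J\cdot\frac xr\,d\sigma\longrightarrow\frac{\lambda_0}{4\pi\gamma(0)}\qquad\text{as }r\to0.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:pole}
The two media coincide in a neighborhood of $0$.
\end{lem}
\begin{proof}
Near $0$ the functions $b=\log(\mu/\tilde\mu)$ and $\alpha=2b+\log(\tilde\gamma/\gamma)$ are smooth, and $\tilde u=e^bu$. Substitute this in the equation for $\tilde u$, divide by $\tilde\gamma\tilde u$, and use the equation for $u$. For $x\ne0$, the imaginary and real parts of the result are
\begin{align}
\Theta\cdot\nabla\alpha&=\frac k\gamma\big(e^{2b-\alpha}-1\big),\label{imag}\\
\Delta b+|\nabla b|^2+\nabla\log\tilde\gamma\cdot\nabla b+\nabla\log|u|\cdot\nabla\alpha&=\frac\mu\gamma\big(e^{b-\alpha}-1\big).\label{real}
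\end{align}

We first show that $\alpha$ and $b$ are flat at $0$, that is, that they vanish there to infinite order. Suppose that the Taylor series of $\alpha-\alpha(0)$ begins with a homogeneous polynomial $\alpha_j\ne0$ of degree $j\ge1$. By Lemma \ref{lem:sing},
\[
\Theta\cdot\nabla\alpha=-\lambda_0j\,\alpha_j(x)/r+O(r^j).
\]
The right-hand side of \eqref{imag} is smooth, so $\alpha_j/r$ must be a polynomial. This is impossible, since $r$ is not a rational function. Thus $\alpha-\alpha(0)$ is flat. By \eqref{imag}, $2b-\alpha$ is flat. The left-hand side of \eqref{real} then tends to zero at $0$, and hence $b(0)=\alpha(0)$. Since also $2b(0)=\alpha(0)$, both $\alpha$ and $b$ are flat.

Put $V=(\alpha,\nabla\alpha)$. Using \eqref{imag}, its first derivatives, and \eqref{real}, we obtain
\begin{equation}\label{polesys}
|(\Theta\cdot\nabla)V|+|\Delta b|\le C\big(|V|/r+|b|+|\nabla b|\big).
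\end{equation}
Let $[f]^2=\int|f|^2r^{-2\tau-3}\,dx$, where $\tau\in\mathbb N+\frac12$. For smooth, compactly supported $w$ that are flat at $0$,
\begin{equation}\label{carlpoint}
\tau[w]+[r\nabla w]\le C[r^2\Delta w].
\end{equation}
To see this, put $t=\log r$. On spherical harmonics of degree $\ell$, the operator $r^{-\tau}(r^2\Delta)r^\tau$ acts as $(\p_t+\tau-\ell)(\p_t+\tau+\ell+1)$. Its symbol has modulus at least $\frac12|i\xi+\tau+\ell+1|$, and \eqref{carlpoint} follows from Plancherel's theorem.

Let $\chi(r)$ be a nonincreasing cut-off function, equal to one in $B_{R/2}$ and supported in $B_R$. Take $R$ so small that $\Theta\cdot x/r\le-\lambda_0/2$ in $B_R$. Below, $C$ is independent of $\tau$ and $R$, and $C_R$ is independent of $\tau$. For $W=\chi^2r^{-2\tau-2}$ we have $\nabla\cdot(W\Theta)\ge(\lambda_0\tau-C)W/r$. Since $V$ is flat, we may integrate by parts to get
\[
(\lambda_0\tau-C)[\chi V]^2\le-2\int WV\cdot(\Theta\cdot\nabla)V\,dx\le C[\chi V]\big([\chi V]+[\chi rb]+[\chi r\nabla b]\big).
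\]
For large $\tau$, therefore,
\begin{equation}\label{Vb}
[\chi V]\le C\big([\chi b]+[\chi r\nabla b]\big).
\end{equation}
Apply \eqref{carlpoint} to $\chi b$, and use \eqref{polesys} and \eqref{Vb}. This gives
\[
[\chi b]+[\chi r\nabla b]\le CR\big([\chi b]+[\chi r\nabla b]\big)+C_R(R/2)^{-\tau}.
\]
Fix $R$ with $CR<1/2$. Then $[\chi b]+[\chi V]\le C_R(R/2)^{-\tau}$. Letting $\tau\to\infty$, we conclude that $b=\alpha=0$ in $B_{R/2}$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:point}}

Let $Z$ be the essential support of $(v,c)$ in $\GO\setminus\Sigma$. In the setting of either theorem, $Z$ satisfies (I1) and (I2) by Lemma \ref{lem:inv}. In the setting of Theorem \ref{thm:point}, Lemma \ref{lem:pole} and the equality $A=\tilde A$ also give $y\notin\overline Z$. Thus $Z$ is invariant, and it has measure zero by Lemma \ref{lem:null}.

The set $\Sigma$ has measure zero as well. Hence $\gamma=\tilde\gamma$ and $u=\tilde u$ a.e. Then $(\mu-\tilde\mu)u=0$, and Lemma \ref{lem:reg} gives $\mu=\tilde\mu$ a.e. \qed

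\begin{rem}\label{rem:pos}
In Theorem \ref{thm:main}, the positivity of $\mu$ and $\tilde\mu$ is used only to know that $\tilde u/u$ is real. The condition $u=\tilde u$ on $\Gamma$ follows from $A=\tilde A$ if $\mu$ and $\tilde\mu$ are continuous up to $\Gamma$, and are equal and positive there.
\end{rem}

\section{Applications to quantitative photo-acoustic imaging}

We now apply these results to the diffusion model from which \cite{AKK} starts. The fluence $\Phi$ satisfies
\begin{equation}\label{model}
\left\{
\begin{aligned}
-\frac13\nabla\cdot\frac1{\mu_a+\mu_s}\nabla\Phi+(\mu_a+ik)\Phi&=0&&\text{in }\GO,\\
\frac1{3(\mu_a+\mu_s)}\frac{\p\Phi}{\p n}+\kappa\Phi&=g&&\text{on }\p\GO,
\end{aligned}
\right.
\end{equation}
and the datum is $A=\mu_a\Phi$, which we take to be known from the acoustic step. We consider pairs $\mu_a,\mu_s\in L^\infty(\GO)$ with $\mu_a>0$ a.e. and $\operatorname{ess\,inf}\mu_s>0$. Since $\mu_s=1/(3\gamma)-\mu$, Theorems \ref{thm:main} and \ref{thm:point} give the following result.

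\begin{thm}\label{thm:qpat}
Let $k>0$, and let $\mu_a+\mu_s$ be piecewise Lipschitz.
\begin{enumerate}
\item[{\rm i)}] For any illumination $g$, the data $A$ and $\Phi|_\Gamma$ determine $(\mu_a,\mu_s)$ among all such pairs of bounded measurable coefficients.
\item[{\rm ii)}] If $d=3$, the coefficients are smooth and positive near $y\in\GO$, and $\Phi$ is generated by a unit point source at $y$, then $A$ alone determines $(\mu_a,\mu_s)$ among all pairs that are smooth and positive near $y$.
\end{enumerate}
\end{thm}

Part i) extends to the nonabsorbing background considered in \cite{AKK}. Let $D\Subset\GO$ be open, with $|\p D|=0$ and $\GO\setminus\overline D$ connected. Suppose that both media have $\mu_a=0$ and the same Lipschitz $\mu_s$ outside $D$, and that $\mu_a>0$ in $D$. Then $\Phi=\tilde\Phi$ outside $D$, by unique continuation from $\Gamma$. So $\tilde\Phi/\Phi$ is real a.e. in $\GO$, and Remark \ref{rem:pos} applies. The absorption and the scattering inside the anomaly are thus determined exactly, whatever its size and contrast.

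We turn to stability, in the notation of Section 2. Let $\GO$ be of class $C^2$, and let $g\not\equiv0$ be Lipschitz. We take $\Sigma=\p\GO$ and $\Sigma_0=\emptyset$. Let $\mathcal K_M$ be the set of media with Lipschitz $\gamma$ such that
\[
M^{-1}\le\gamma,\mu\le M,\qquad\norm{\nabla\gamma}_\infty\le M,\qquad|A|\ge M^{-1}\quad\text{a.e. in }\GO.
\]
The last condition can be checked on the data. The field $\Theta=\im(\nabla u/u)$ is the gradient of the phase of $A$, so it is also part of the data.

\begin{thm}\label{thm:stab}
There is a constant $C=C(\GO,g,k,\kappa,M)$ such that any two media in $\mathcal K_M$ satisfy
\begin{equation}\label{stab}
\norm{\gamma-\tilde\gamma}_{L^2(\GO)}+\norm{\mu-\tilde\mu}_{L^2(\GO)}\le C\mathcal E,
\end{equation}
where
\[
\mathcal E=\norm{A-\tilde A}_{L^2(\GO)}+\norm{\Theta-\tilde\Theta}_{H^1(\GO)}+\norm{u-\tilde u}_{L^2(\Gamma)}+\norm{\gamma-\tilde\gamma}_{L^2(\Gamma)}.
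\]
If moreover $\mu$ and $\tilde\mu$ have $C^2(\overline\GO)$ norm at most $M$, and the two media agree on $\Gamma$, then
\begin{equation}\label{stab2}
\norm{\mu_a-\tilde\mu_a}_{L^2(\GO)}+\norm{\mu_s-\tilde\mu_s}_{L^2(\GO)}\le C\norm{A-\tilde A}_{H^2(\GO)}.
\end{equation}
\end{thm}

\begin{proof}
For media in $\mathcal K_M$, the solutions are bounded in $W^{2,p}(\GO)$ and satisfy $|u|\ge M^{-2}$. In particular $a$ is Lipschitz. Since $J=\gamma|u|^2\Theta$, identity \eqref{parallel} is replaced by
\begin{equation}\label{approx}
aJ=\tilde J-J-\tilde\gamma|\tilde u|^2(\tilde\Theta-\Theta).
\end{equation}
Taking the divergence gives $\norm{\nabla\cdot(aJ)}_2\le C(\norm v_2+\mathcal E)$. On the other hand,
\[
\int_\GO a\,\nabla\cdot(aJ)\,dx=\frac k2\int_\GO|u|^2a^2\,dx+\frac12\int_\Gamma a^2\im(g\bar u)\,d\sigma.
\]
By \eqref{ca}, the boundary integral is at most $C\mathcal E^2$ in absolute value. Hence $\norm a_2\le C(\norm v_2+\mathcal E)$. Using \eqref{ca} again, and then \eqref{diff1} with $\varphi=v$, we obtain
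\begin{equation}\label{fred}
\norm a_2+\norm c_2+\norm v_{H^1}\le C\big(\norm v_2+\mathcal E\big).
\end{equation}
Also $(\tilde\mu-\mu)u=\tilde A-A-\tilde\mu v$. To prove \eqref{stab}, it therefore suffices to show that $\norm v_2\le C\mathcal E$.

Suppose that this fails. Then there are pairs of media in $\mathcal K_M$ with $t_j:=\norm{v_j}_2>j\mathcal E_j$. After passing to a subsequence, we have the following convergences.
\begin{itemize}
\item $\gamma_j\to\gamma$ and $\tilde\gamma_j\to\tilde\gamma$ uniformly, and $\mu_j\to\mu$ weakly-$*$ in $L^\infty$.
\item $u_j\to u$ and $\tilde u_j\to\tilde u$ in $C^1(\overline\GO)$. Here $u$ solves \eqref{bvp} for the medium $(\gamma,\mu)$, and $|u|\ge M^{-2}$.
\item By \eqref{fred}, $(v_j,a_j,c_j)/t_j$ converges weakly in $H^1\times L^2\times L^2$ to a limit $(v,a,c)$. We have $\norm v_2=1$ and $v=0$ on $\Gamma$.
\end{itemize}
Let $J$ be the current of $u$, and put $\varrho=\re(v\,\overline{(u+\tilde u)})$. Divide \eqref{ca}, \eqref{diff1}, \eqref{diff2} and \eqref{approx} by $t_j$ and pass to the limit. We find that \eqref{ca} still holds, that \eqref{diff1} holds with zero right-hand side, and that
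\[
\int_\GO(aJ\cdot\nabla\varphi+k\varrho\varphi)\,dx=0\qquad\text{for all }\varphi\in C^\infty(\overline\GO).
\]
Thus $|c|\le C(|a|+|v|)$ and
\[
\nabla\cdot\tilde\gamma\nabla v=ikv-\nabla\cdot(c\nabla u),\qquad\nabla\cdot(aJ)=k\varrho.
\]
Near a point of $\Gamma$, these equations remain valid when $v,a,c,\varrho$ are extended by zero and $\tilde\gamma,J$ are extended as in Lemma \ref{lem:inv}.

Since $\tilde\gamma$ is Lipschitz and $\nabla u$ is bounded, Lemma \ref{lem:ucp} applies with $s=\infty$ and $q=2$. Applied at interior points, it shows that the essential support of $(a,v)$ satisfies (I1). Applied at boundary points where $J\cdot n>0$, all of which lie in $\Gamma$, it gives (I2). By Lemma \ref{lem:null} we get $v=0$, which contradicts $\norm v_2=1$. This proves \eqref{stab}.

Under the additional hypotheses, $A$ and $\tilde A$ are bounded in $W^{2,p}$ and $\Theta=\im(\nabla A/A)$. The H\"older and Sobolev inequalities give $\norm{\Theta-\tilde\Theta}_{H^1}\le C\norm{A-\tilde A}_{H^2}$. On $\Gamma$ we have $\gamma=\tilde\gamma$ and $u-\tilde u=(A-\tilde A)/\mu$. So $\mathcal E\le C\norm{A-\tilde A}_{H^2}$, and \eqref{stab2} follows.
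\end{proof}

The following remarks show in which respects these results are optimal.

\begin{rem}\label{rem:k0}
\emph{Modulation is necessary.} Let $k=\kappa=0$, and let the domain, the medium and $g>0$ be smooth. Then $u>0$, and the boundary condition implies that $\min_{\overline\GO}u<\min_{\p\GO}u$. Let $h$ be an increasing diffeomorphism of $(0,\infty)$ that is the identity outside a compact interval lying strictly between these two values. Put
\[
\tilde u=h(u),\qquad\tilde\gamma=\gamma/h'(u),\qquad\tilde\mu=\mu u/h(u).
\]
Then $\tilde\gamma\nabla\tilde u=\gamma\nabla u$ and $\tilde\mu\tilde u=\mu u$. This is an infinite-dimensional family of media that agree near $\p\GO$ and have the same data. For a point source, take the interval above $\max_{\p\GO}u$.
\end{rem}

\begin{rem}
\emph{The norm $H^2$ in \eqref{stab2} cannot be replaced by $H^s$ with $0\le s<2$.} Let $\gamma$ and $\mu$ be constants, and let $u=e^{zx_1}$ with $\gamma z^2=\mu+ik$. Put $\tilde\mu=\mu$ and $\tilde\gamma=\gamma+c$, where $c=\epsilon^3\chi\cos(x_2/\epsilon)$ and $0\ne\chi\in C_c^\infty(\GO)$. Then $v$ has homogeneous boundary data and satisfies
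\[
-\nabla\cdot\tilde\gamma\nabla v+(\mu+ik)v=\epsilon^3\p_1(\chi\p_1u)\cos(x_2/\epsilon).
\]
Elliptic regularity gives $\norm v_{H^2}\le C\epsilon^3$. Duality and two integrations by parts in $x_2$ give $\norm v_2\le C\epsilon^5$. Thus $\norm{A-\tilde A}_{H^s}\le C\epsilon^{5-s}$, whereas $\norm c_2$ is of order $\epsilon^3$.
\end{rem}

\begin{rem}
\emph{A third coefficient cannot be recovered.} Suppose that the datum is $G\mu u$, with an unknown Gr\"uneisen coefficient $G>0$, and that the medium is smooth and positive. Let $a\in C_c^\infty(\GO\cap\{u\ne0\})$ be small, and put
\[
\beta^2=1+\frac{\nabla\cdot(aJ)}{k|u|^2},\qquad\tilde\gamma=\frac{(1+a)\gamma}{\beta^2},\qquad\tilde u=\beta u.
\]
Then $\nabla\cdot\tilde J=k|\tilde u|^2$. So $\tilde\mu=\tilde u^{-1}\nabla\cdot\tilde\gamma\nabla\tilde u-ik$ is real, and it is close to $\mu$. With $\tilde G=G\mu/(\beta\tilde\mu)$, the data are unchanged.
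\end{rem}

Two questions are left open. The constant in Theorem \ref{thm:stab} comes from a compactness argument, so its dependence on $k$ is not explicit. We also do not know whether Theorem \ref{thm:main} remains true when both $\gamma$ and $\tilde\gamma$ are merely measurable.

\end{document}
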